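\documentclass[11pt]{article}
\usepackage{xspace,amsmath,amssymb,fullpage,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\IP}{\textsf{IP2}\xspace}
\newcommand{\BIP}{\textsf{BIP2}\xspace}
\newcommand{\VC}{\textsf{Vertex Cover}\xspace}
\newcommand{\OCT}{\textsf{Odd Cycle Transversal}\xspace}
\newcommand{\ASAT}{\textsf{Almost 2-SAT}\xspace}
\newcommand{\EB}{\textsf{Edge Bipartization}\xspace}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\lp}{\mathbf{lp}}
\newcommand{\gap}{\mathbf{gap}}
\newcommand{\ocp}{\mathbf{ocp}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
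\title{Polynomial Dependence on the Integrality Gap\\ via Odd Cycle Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LP-branching solves \VC, \ASAT, and related integer programs in time exponential in the additive integrality gap $g$.
We show that the dependence on $g$ becomes polynomial when subdeterminants are bounded.

For weighted \VC on graphs without $k+1$ vertex-disjoint odd cycles, we give a randomized algorithm that finds an optimal solution in $(g+2)^{O(k\log^2 k)}N^{O(1)}$ time, where $N$ is the input size and its exponent is an absolute constant.
The algorithm also finds a solution within $\eps g$ of the optimum in $(\eps^{-1}\log k)^{O(k\log^2 k)}N^{O(1)}$ time.
Both results extend to all integer programs with two nonzeros per row and subdeterminants at most $\Delta$, with $k=O(\log\Delta)$ and an extra factor depending only on $\Delta$.
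Fiorini, Joret, Weltge, and Yuditsky asked whether these problems are fixed-parameter tractable in $k$ and $\Delta$.
Our results give a fixed-parameter approximation scheme for the gap itself. The exact question remains open.

The proofs use no graph minor theory.
We show that odd cycle inequalities close an $\Omega(1/\log k)$ fraction of the gap, and we use their dual solution to guide a binary search that shrinks the gap geometrically.
The same rounding method gives a constant-factor approximation for \ASAT on minor-free instances.
\end{abstract}

\section{Introduction}\label{sec:intro}
An integer program is easy when its LP relaxation is tight, and one would like it to remain easy when the relaxation is nearly tight.
There are two established ways to make this precise.
The first uses the \emph{integrality gap} $\gap(\calI)=\opt(\calI)-\lp(\calI)$ of an instance $\calI$ as a parameter.
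The second uses the largest absolute value $\Delta$ of a subdeterminant of the constraint matrix.
Both have been studied in depth for \IP, Hochbaum's class of integer programs with two variables per inequality, and for its subclass \BIP with coefficients in $\{-1,0,1\}$~\cite{Hochbaum02,HMNT93}.
The latter contains \VC, \ASAT, and \EB.
Throughout, $N$ denotes the input size in bits.

We first review the gap.
Following~\cite{RO09,CPPW13}, Lokshtanov~et~al.~\cite{LNRRS14} solved \VC instances of gap $g$ in $2.3146^gN^{O(1)}$ time.
Iwata, Oka, and Yoshida~\cite{IOY14} reduced \BIP to \VC without changing the gap, and obtained $O(4^gN)$ time when optimal LP solutions are given.
These algorithms branch locally, and each branching lowers the gap by a constant.
In general, the dependence on $g$ cannot be polynomial unless $\mathrm{P}=\mathrm{NP}$.

We now turn to subdeterminants.
For \VC on a graph $G$ we have $\Delta=2^{\ocp(G)}$, where $\ocp(G)$ is the maximum number of vertex-disjoint odd cycles~\cite{GKS95}.
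Even when $\ocp(G)=1$, arbitrarily many vertices may be needed to hit all odd cycles~\cite{Reed99}, so one cannot branch on a small hitting set.
Artmann~et~al.~\cite{AWZ17} solved all integer programs with $\Delta\le2$.
Fiorini, Joret, Weltge, and Yuditsky~\cite{FJWY25} solved integer programs with two nonzeros per row in polynomial time for each fixed $\Delta$.
Their algorithm rests on the graph minor structure theorem, and the exponent of $N$ is a very large function of $\Delta$.
They asked whether there is a fixed-parameter algorithm, that is, one in which this exponent is an absolute constant.

In this paper, we connect the two parameters.
When $\Delta$ is bounded, one can branch so that the gap drops by a constant \emph{factor}.
As in~\cite{IOY14}, we begin by reducing everything to \VC.
Section~\ref{sec:preliminaries} defines the constraint graph of an instance and the number $\ocp(\calI)$.

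\begin{theorem}\label{thm:reduction}
There is a computable function $f$ with the following property.
Given an \IP instance $\calI$ with a finite optimum and a bound $\Delta\ge1$ on its subdeterminants, we can construct in $f(\Delta)N^{O(1)}$ time at most $f(\Delta)$ weighted graphs, each with $\ocp\le\log_2\Delta$.
One of these graphs $G$ satisfies:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(1)] $\gap(G)\le2\,\gap(\calI)$.
\item[(2)] A vertex cover of $G$ of weight $\opt(G)+\eta$, where $\eta\le\gap(G)$, can be converted in polynomial time into a solution of $\calI$ of cost at most $\opt(\calI)+\eta/2$.
\end{itemize}
For \BIP, one graph and $N^{O(1)}$ time suffice.
This graph is a subdivision of a subgraph of the constraint graph, and $\ocp(G)\le\ocp(\calI)$.
If moreover no hard constraint has two variables, then (2) holds for every $\eta$.
\end{theorem}

Our main result is the following.

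\begin{theorem}\label{thm:main}
Suppose that we are given a weighted graph $G$ and an integer $k\ge\max\{2,\ocp(G)\}$.
There is a randomized algorithm that always returns a vertex cover and achieves either of the following with probability at least $\frac12$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(1)] Given $g\ge\gap(G)$, it finds a minimum-weight vertex cover in expected time
\[(g+2)^{O(k\log^2k)}N^{O(1)}.\]
\item[(2)] Given $0<\eps\le\frac12$, it finds a vertex cover of weight at most $\opt(G)+\eps\,\gap(G)$ in expected time
\[(\eps^{-1}\log_2 k)^{O(k\log^2k)}N^{O(1)}.\]
\end{itemize}
All hidden constants are absolute.
\end{theorem}

We run this algorithm on each graph from Theorem~\ref{thm:reduction} and keep the best feasible solution.

\begin{corollary}\label{cor:ip}
Theorem~\ref{thm:main} holds for \BIP instances with a finite optimum and $\ocp(\calI)\le k$.
With $k=\max\{2,\lfloor\log_2\Delta\rfloor\}$ and an extra factor depending only on $\Delta$, it holds for \IP instances with a finite optimum and subdeterminants at most $\Delta$.
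\end{corollary}

Thus the whole class considered in~\cite{FJWY25} has a fixed-parameter approximation scheme in which the error is measured against the gap.
In particular, weighted \ASAT and \EB have $(1+\eps)$-approximations in time $f(k,\eps)N^{O(1)}$, and exact algorithms whose dependence on the solution cost is polynomial for fixed $k$ (Appendix~\ref{sec:problems}).
To our knowledge, neither kind of algorithm was known.
For unary weights, Theorem~\ref{thm:main} also gives a randomized counterpart of the stable set algorithm of~\cite{FJWY25} with an elementary proof.

The analysis depends on a rounding theorem, which has a further application.

\begin{theorem}\label{thm:minor}
For $t\ge4$, there is a randomized algorithm running in expected polynomial time that, given a weighted $K_t$-minor-free graph $G$, finds a vertex cover of expected weight at most $\lp(G)+O(\log t)\,\gap(G)$.
Weighted \ASAT has a randomized $O(\log t)$-approximation when its constraint graph is $K_t$-minor-free.
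\end{theorem}

Our results have two limitations.
We do not decide whether the exact problem is fixed-parameter tractable in $k$ alone, so the question of~\cite{FJWY25} remains open in that form.
Also, unlike the algorithm of~\cite{IOY14}, ours are randomized and do not run in linear time.

\paragraph{Proof Sketch.}
After standard preprocessing, the all-half vector is an optimal LP solution.
We add the odd cycle inequalities and denote the resulting increase of the LP value by $\nu$.
We first prove $\gap(G)=O(\nu\log k)$.
The slacks of a fractional solution define edge lengths under which all odd cycles are long.
Using these lengths, we construct a random fractional two-coloring whose error on each edge is bounded by a multiple of the slack.
Adding the same multiple of the fractional solution cancels all errors, and threshold rounding then gives a vertex cover.

The dual solution is a fractional packing of odd cycles of value $\nu$, and we use it in two ways.
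First, a random cycle from the packing typically has only $O(\log k)$ edges with both ends in a fixed optimal cover $X$.
Along the rest of the cycle, membership in $X$ alternates.
Second, fixing any set of vertices raises the LP value by at least the value of the packed cycles that meet the set.

We sample cycles and maintain subpaths of them, called \emph{windows}, that contain the exceptional edges.
If half of the packing avoids all windows, we sample another cycle.
It is disjoint from the earlier ones, so this happens at most $k$ times.
Otherwise some window meets a large part of the packing.
We split it at its median with respect to the packing, and guess which halves contain exceptional edges.
A half without one is determined by a single bit, and fixing it removes an $\Omega(1/(k\log^2k))$ fraction of the gap.
We never have to guess the exact position of an exceptional edge, which keeps the exponent of $N$ constant.

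\paragraph{Related Work:}
Approximation schemes for the stable set problem on graphs of bounded $\ocp$ follow from the work of Tazari~\cite{Tazari12} and Bock~et~al.~\cite{BFMR14}.
They measure the error against the optimum, which can be arbitrarily larger than the gap.
Conforti~et~al.~\cite{CFHJW20} treated graphs of bounded genus and bounded $\ocp$, and we adopt their description of a solution by its edge slacks.
The result of~\cite{FJWY25} has been extended to bounded OCP-treewidth~\cite{CGKMW25} and applied to other problems, including \textsf{Max 2-SAT}~\cite{FGH26}.
Embedded graphs with few odd faces are treated in~\cite{FKM26}.
In these exact algorithms, the exponent of $N$ depends on the parameter.

On general instances, \ASAT has an $O(\sqrt{\log n})$-approximation based on semidefinite programming~\cite{ACMM05}.
For undirected cut problems on minor-free graphs, constant-factor approximations go back to Klein, Plotkin, and Rao~\cite{KPR93}.
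Our rounding borrows several tools from that line of work.
Lemma~\ref{lem:cover} adapts the decomposition along geodesics of Abraham~et~al.~\cite{AGGNT19} to shortest odd cycles.
Lemma~\ref{lem:signing} adapts the argument of Conroy and Filtser~\cite{CF25} that turns sparse covers into padded decompositions by the random shifts of Miller, Peng, and Xu~\cite{MPX13}.
Optimizing over dual solutions to make a directed problem undirected is analogous to the Eulerian reweighting of Lau, Tung, and Wang~\cite{LTW23}.
Theorem~\ref{thm:reduction} refines the reductions in~\cite{IOY14,FJWY25}.

\paragraph{Organization:}
Section~\ref{sec:preliminaries} fixes notation and introduces the odd cycle LP.
We round this LP in Section~\ref{sec:rounding} and prove Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}.
Appendix~\ref{sec:problems} lists applications.
Theorems~\ref{thm:reduction} and~\ref{thm:minor} are proved in Appendices~\ref{sec:reduction} and~\ref{sec:minor}.

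\section{Preliminaries}\label{sec:preliminaries}
An instance of \IP has the following form:
\begin{align*}
\begin{array}{lll}
\text{minimize }&\displaystyle\sum_i w_ix_i+\sum_{e\in E_1}d_ez_e\\
\text{subject to }&A_ex+z_e\ge c_e,\quad z_e\in\bbN&\text{for }e\in E_1,\\
&A_ex\ge c_e&\text{for }e\in E_2,\\
&x\in\bbZ^n.
\end{array}
\end{align*}
Here $\bbN=\{0,1,\dots\}$, all data are integers, $d_e\ge0$, and each row $A_e$ of the matrix $A$ has at most two nonzeros.
The constraints in $E_1$ are \emph{soft}, and those in $E_2$ are \emph{hard}.
Bounds on variables are written as hard constraints, so this form includes those of~\cite{IOY14} and~\cite{FJWY25}.
Subdeterminants always refer to $A$ and are taken in absolute value.

The instance belongs to \BIP if all entries of $A$ lie in $\{-1,0,1\}$.
Its \emph{constraint graph} is the multigraph on the variables $x_i$ with one edge for each row having two nonzeros.
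A cycle of this graph is \emph{odd} if an odd number of its rows have two equal nonzeros.
We write $\ocp(\calI)$ for the maximum number of vertex-disjoint odd cycles.
The submatrix of an odd cycle has determinant $\pm2$, so $2^{\ocp(\calI)}\le\Delta$.

Let $G=(V,E)$ be a graph with weights $w:V\to\bbN$.
We write $\opt(G)$ for the minimum weight of a vertex cover, and $\lp(G)$ for the minimum of $\sum_vw(v)x_v$ over $x\ge0$ with $x_u+x_v\ge1$ for all $uv\in E$.
An optimal LP solution in $\{0,\frac12,1\}^V$ can be found in polynomial time~\cite{NT75}.
Hence $\gap(G)=\opt(G)-\lp(G)$ is a multiple of $\frac12$.
We call $G$ \emph{reduced} if the all-half vector is optimal.

\begin{lemma}[Nemhauser and Trotter~\cite{NT75}]\label{lem:NT}
Let $V_0,V_{1/2},V_1$ be the level sets of an optimal LP solution in $\{0,\frac12,1\}^V$, and let $H=G[V_{1/2}]$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(1)] $H$ is reduced, and the union of $V_1$ with any vertex cover of $H$ is a vertex cover of $G$.
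\item[(2)] Every vertex cover $X$ of $G$ satisfies $w(V_1)+w(X\cap V_{1/2})\le w(X)$.
\end{itemize}
In particular, $\gap(H)=\gap(G)$.
\end{lemma}
\begin{proof}
All neighbors of $V_0$ lie in $V_1$.
Thus every fractional or integral cover of $H$ extends to $G$ at additional cost $w(V_1)$, which gives~(1).
Changing the LP solution to $\frac12$ on $(V_1\setminus X)\cup(V_0\cap X)$ keeps it feasible.
So $w(V_1\setminus X)\le w(V_0\cap X)$, which gives~(2).
\end{proof}

For $x\in\bbR^V$, we define the \emph{slack} of an edge and the \emph{excess} of $x$ by
\[
s_x(uv)=x_u+x_v-1,\qquad \ex(x)=\sum_{v\in V}w(v)\bigl(x_v-\tfrac12\bigr).
\]
For a cycle $C$, let $s_x(C)$ be the total slack of its edges.
We identify a vertex cover $X$ with its characteristic vector.
Then $s_X(e)\in\{0,1\}$, and we call $e$ \emph{doubly covered} if $s_X(e)=1$.
The alternating sum of slacks around an odd cycle $C$, starting from a vertex $v$, is $2x_v-1$.
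Therefore, if all slacks are non-negative,
\begin{align}\label{eq:alternating}
s_x(C)\ge|2x_v-1|\qquad\text{for every }v\in V(C).
\end{align}

For a reduced graph $G$, we consider the following dual pair, in which $C$ ranges over the odd cycles of $G$.
\begin{align*}
\textbf{(Primal-Odd)}&\quad
\begin{array}{lll}
\text{minimize }&\ex(x)\\
\text{subject to }&s_x(e)\ge0&\text{for }e\in E,\\
&s_x(C)\ge1&\text{for every }C,\\
&x\in\bbR^V.
\end{array}\\[1ex]
\textbf{(Dual-Odd)}&\quad
\begin{array}{lll}
\text{maximize }&\displaystyle\sum_C\lambda_C\\
\text{subject to }&\displaystyle\sum_{e\ni v}y_e+2\sum_{C\ni v}\lambda_C=w(v)&\text{for }v\in V,\\
&y,\lambda\ge0.
\end{array}
\end{align*}
By~\eqref{eq:alternating}, every vertex cover is primal feasible.
Since $G$ is reduced, complementary slackness for the ordinary LP gives a dual feasible solution with $\lambda=0$.
So both programs have the same finite value $\nu(G)$, and $0\le\nu(G)\le\gap(G)$.
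Separation for the primal is a shortest odd cycle problem.
Hence an optimal primal solution, and an optimal dual solution with polynomial support, can be computed in polynomial time~\cite{GLS88}.

Multiplying the dual constraint of $v$ by $x_v-\frac12$ and summing, we obtain
\begin{align}\label{eq:identity}
\ex(x)=\sum_{e\in E}y_es_x(e)+\sum_C\lambda_Cs_x(C)
\end{align}
for every $x\in\bbR^V$ and every dual feasible $(y,\lambda)$.

\section{Rounding the Odd Cycle LP}\label{sec:rounding}
In this section, we prove the following.

\begin{theorem}\label{thm:rounding}
Let $G$ be reduced with $\ocp(G)\le k$, and let $\beta=1280\lceil4\ln(44k+4)\rceil$.
In expected polynomial time, we can sample a vertex cover $X$ with $\bbE[\ex(X)]\le\beta\,\nu(G)$.
In particular,
\[\nu(G)\le\gap(G)\le\beta\,\nu(G).\]
\end{theorem}

Fix an optimal solution $x$ of \textbf{(Primal-Odd)}, and regard $s_x(e)$ as the length of $e$.
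Every odd closed walk contains an odd cycle, so it has length at least $1$.
Let $\rho=\frac1{20}$, and let $G_\rho$ be the spanning subgraph formed by the edges of length at most $\rho$.
A \emph{$\tau$-cover} is a family $\calA$ of vertex sets with the following properties.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(C1)] $G_\rho[A]$ is bipartite for every $A\in\calA$.
\item[(C2)] Every closed ball of radius $\rho$ in $G_\rho$ is contained in some $A\in\calA$.
\item[(C3)] Every vertex lies in at most $\tau$ members of $\calA$.
\end{itemize}

\begin{lemma}\label{lem:bipartite}
If $A$ is contained in a ball of radius $9\rho$ in $G_\rho$, then $G_\rho[A]$ is bipartite.
\end{lemma}
\begin{proof}
Properly two-color a shortest path tree rooted at the center of the ball.
A monochromatic edge of $G_\rho[A]$ would close an odd walk of length at most $19\rho<1$.
\end{proof}

\begin{lemma}\label{lem:cover}
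If $\ocp(G)\le k$, then an $(11k+1)$-cover can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $G_1=G_\rho$.
While $G_i$ is not bipartite, let $C_i$ be a shortest odd cycle of $G_i$ and let $G_{i+1}=G_i-V(C_i)$.
This stops at a bipartite graph $G_{j+1}$ with $j\le k$.
For $i\le j$, choose a maximal set $P_i\subseteq V(C_i)$ whose pairwise distances in $G_i$ exceed $\rho$.
For $p\in P_i$, let $A_p$ be the ball of radius $3\rho$ around $p$ in $G_i$.
Let $\calA$ consist of $V(G_{j+1})$ and all the sets $A_p$.
Property (C1) follows from Lemma~\ref{lem:bipartite}.

For (C2), let $B$ be a ball of radius $\rho$ in $G_\rho$.
If $B$ meets no $C_i$, then $B\subseteq V(G_{j+1})$.
Otherwise take the least $i$ such that $B$ meets $C_i$.
Then $B\subseteq V(G_i)$.
Shortest paths from the center of $B$ to its members stay in $B$, so any two members are at distance at most $2\rho$ in $G_i$.
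Every vertex of $C_i$ is within distance $\rho$ of $P_i$.
Hence $B\subseteq A_p$ for some $p\in P_i$.

For (C3), we first note that the distance in $G_i$ between two vertices of $C_i$ equals their distance along $C_i$.
Indeed, a path shorter than both arcs would form, with one of them, an odd closed walk shorter than $C_i$.
Now let $v\in A_p$ with $p\in P_i$.
Every other $q\in P_i$ with $v\in A_q$ is within distance $6\rho$ of $p$ along $C_i$.
There are at most five such $q$ in each direction.
So $v$ lies in at most $11$ sets for each $i$, and in at most $11k+1$ sets in total.
\end{proof}

We next merge the two-colorings of the members of a cover into one fractional two-coloring.

\begin{lemma}\label{lem:signing}
Given a $\tau$-cover $\calA$, let $L=\lceil4\ln(4\tau)\rceil$ and $\gamma=8L/\rho=160L$.
In expected polynomial time, we can sample $\phi\in[-1,1]^V$ such that
\begin{itemize}
\setlength{\itemsep}{0pt}
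\item[(1)] $|\phi_u+\phi_v|\le\gamma\,s_x(uv)$ always holds for every $uv\in E$, and
\item[(2)] $\Pr[\,|\phi_v|=1\,]\ge\frac12$ for every $v\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $A\in\calA$, fix $\sigma_A:V\to\{-1,1\}$ that properly colors $G_\rho[A]$.
Draw independent integers $\xi_A\in\bbN$ with $\Pr[\xi_A\ge i]=(3/4)^i$ for $i\in\bbN$.
With distances taken in $G_\rho$, define
\[
d_A(v)=2L\min\Bigl\{1,\frac{\mathrm{dist}(v,V\setminus A)}{\rho}\Bigr\},\qquad
a_A(v)=d_A(v)+\min\{\xi_A,L\}.
\]
Let $\psi_A(v)$ be the truncation to $[0,1]$ of
\[
a_A(v)-\max\Bigl\{L,\ \max_{A'\ne A}a_{A'}(v)\Bigr\}.
\]
For each $v$, at most one $A$ has $\psi_A(v)>0$.
This $A$ contains $v$, because $a_A(v)\le L$ when $v\notin A$.
We set $\phi_v=\sum_A\sigma_A(v)\psi_A(v)$.

(1): If $s_x(uv)>\rho$, the inequality follows from $\gamma\rho\ge2$.
Otherwise $uv$ is an edge of $G_\rho$.
Each $a_A$ changes by at most $(2L/\rho)s_x(uv)$ across this edge, so each $\psi_A$ changes by at most $(4L/\rho)s_x(uv)$.
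If $\psi_A(u)$ and $\psi_A(v)$ are both positive, then $\sigma_A(u)=-\sigma_A(v)$.
Thus $|\phi_u+\phi_v|\le\sum_A|\psi_A(u)-\psi_A(v)|$, and at most two terms of this sum are nonzero.

(2): Fix $v$, and consider only the sets containing $v$.
Let $b_A=d_A(v)+\xi_A$ and $m_A=\max_{A'\ne A}b_{A'}$, where an empty maximum is $-\infty$.
By conditioning on all variables other than $\xi_A$, we obtain
\[\Pr[b_A\ge m_A+1]\ge\tfrac34\Pr[b_A\ge m_A].\]
The events on the left are disjoint, and at least one event on the right always occurs.
So with probability at least $\frac34$, some $A$ has $b_A\ge m_A+1$.
With probability at least $1-\tau(3/4)^L\ge\frac34$, all sets containing $v$ have $\xi_A\le L$.
Suppose that both events occur.
By (C2), some set has $d_A(v)=2L$, so the leading set has $a_A(v)\ge2L\ge L+1$.
Sets not containing $v$ have value at most $L$.
Hence $\psi_A(v)=1$ for the leading set.
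\end{proof}

The vector $\phi$ may be negative at both ends of an edge, so it cannot be rounded directly.
Adding a multiple of $x$ repairs this.

\begin{lemma}\label{lem:round}
Given a $\tau$-cover, we can sample in expected polynomial time a vertex cover $X$ with $\bbE[\ex(X)]\le8\gamma\,\nu(G)$, where $\gamma$ is as in Lemma~\ref{lem:signing}.
\end{lemma}
\begin{proof}
In one \emph{round}, we independently draw $\phi$ from Lemma~\ref{lem:signing}, a uniform sign $b\in\{-1,1\}$, and a uniform $\theta\in(0,1)$.
We set
\[
p_v=\gamma\bigl(x_v-\tfrac12\bigr)+b\,\phi_v,\qquad
h_v=\begin{cases}1&(p_v>\theta),\\-1&(p_v<-\theta),\\0&(\text{otherwise}).\end{cases}
\]
For every edge $uv$, we have $0\le p_u+p_v\le2\gamma\,s_x(uv)$.
The map $p_v\mapsto h_v$ is odd and non-decreasing, so $h_u+h_v\ge0$.
The average of $h_v$ over $\theta$ is the truncation of $p_v$ to $[-1,1]$, which is an odd $1$-Lipschitz function of $p_v$.
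Therefore $\bbE[h_u+h_v]\le2\gamma\,s_x(uv)$.
If $|\phi_v|=1$, then $|p_v|\ge1$ for at least one choice of $b$.
So $\Pr[h_v\ne0]\ge\frac14$.

We repeat independent rounds until every vertex has received a nonzero value.
Let $X$ be the set of vertices whose first nonzero value is $1$.
For an edge $uv$, consider the first round with $(h_u,h_v)\ne(0,0)$.
Since $h_u+h_v\ge0$, one end receives $1$, and $X$ covers the edge.
If $h_u+h_v=0$ in this round, then the other end is not in $X$.
Hence
\[
\bbE[s_X(uv)]\le\frac{\Pr[h_u+h_v\ge1]}{\Pr[(h_u,h_v)\ne(0,0)]}\le8\gamma\,s_x(uv).
\]
Finally, take a dual feasible solution with $\lambda=0$ and apply~\eqref{eq:identity} to $X$ and to $x$.
This gives $\bbE[\ex(X)]\le8\gamma\,\ex(x)=8\gamma\,\nu(G)$.
\end{proof}

Theorem~\ref{thm:rounding} follows from Lemmas~\ref{lem:cover} and~\ref{lem:round}.

\section{A Branching Algorithm that Shrinks the Gap Geometrically}\label{sec:algorithm}
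We now prove Theorem~\ref{thm:main}.
Let $\beta=O(\log k)$ be as in Theorem~\ref{thm:rounding}, which applies to every reduced subgraph of $G$.
For a number $0<\delta\le\frac12$ chosen later, let
\[
K=4\beta k,\qquad D=K+\lceil4K\beta\ln(1/\delta)\rceil.
\]
The algorithm explores a search tree of depth at most $D$.
Each node stores:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item a reduced induced subgraph $H$ of $G$;
\item a set $S\subseteq V\setminus V(H)$ whose union with any vertex cover of $H$ is a vertex cover of $G$;
\item a list $\calP$ of \emph{windows}.
\end{itemize}
A window is a path or a cycle of $G$, written as $v_0,\dots,v_q$, where $v_0=v_q$ for a cycle.
It may contain vertices that are no longer in $H$.

\paragraph{Preprocess:}
We apply Lemma~\ref{lem:NT} to $G$.
The root stores $H=G[V_{1/2}]$, $S=V_1$, and no windows.

For the analysis, fix a minimum-weight vertex cover $X$ of $G$.
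From now on, ``doubly covered'' refers to $X$.
The algorithm samples some odd cycles on the way from the root to a node.
We call the node \emph{good} if the following hold.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(G1)] $w(S)+w(X\cap V(H))=\opt(G)$.
\item[(G2)] The sampled cycles are vertex-disjoint, and each has at most $4\beta$ doubly covered edges.
\item[(G3)] The windows are edge-disjoint parts of the sampled cycles, and each contains a doubly covered edge.
\item[(G4)] Every vertex of $H$ that lies on a sampled cycle lies on a window.
\end{itemize}
The root is good by Lemma~\ref{lem:NT}.
At a good node, (G1) implies that $X\cap V(H)$ is a minimum-weight vertex cover of $H$.
Moreover, at most $k$ cycles have been sampled, so $|\calP|\le K$ by (G2) and (G3).

Each node is processed by Part~(I), followed by either Part~(II) or Part~(III).

\paragraph{Part (I):}
We solve \textbf{(Primal-Odd)} and \textbf{(Dual-Odd)} for $H$.
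Let $(y,\lambda)$ be the optimal dual solution, and let $\nu=\nu(H)$.
We sample a vertex cover of $H$ by Theorem~\ref{thm:rounding}, and record its union with $S$ as a candidate.
If $\nu=0$ or the depth is $D$, the node is a leaf.

For $U\subseteq V$, let $\lambda(U)$ be the sum of $\lambda_C$ over the odd cycles $C$ of $H$ that meet $U$.
Let $W$ be the set of vertices on windows.
At a non-leaf node, we go to Part~(II) if $\lambda(W)\le\nu/2$, and to Part~(III) otherwise.

\paragraph{Part (II):}
Among the odd cycles of $H$ disjoint from $W$, we sample a cycle $C$ with probability proportional to $\lambda_C$.
We create one child, in which $C$ is added as a window.

\begin{lemma}\label{lem:sample}
If the node is good, then its child is good with probability at least $\frac12$.
\end{lemma}
\begin{proof}
By (G4), $C$ is disjoint from the cycles sampled before.
It has a doubly covered edge because it is odd.
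Applying~\eqref{eq:identity} to the cover $X\cap V(H)$ of $H$, we get
\[
\sum_{C'}\lambda_{C'}s_X(C')\le\gap(H)\le\beta\nu.
\]
The cycles disjoint from $W$ have total value at least $\nu/2$, so $\bbE[s_X(C)]\le2\beta$.
By Markov's inequality, $s_X(C)\le4\beta$ with probability at least $\frac12$.
\end{proof}

\paragraph{Part (III):}
We first define how to \emph{fix} a set $U\subseteq V(H)$ to a subset $Y\subseteq U$.
If $U\setminus Y$ is not independent, we discard the branch.
Otherwise, let $Z$ consist of $Y$ and all neighbors of $U\setminus Y$ in $H$.
We apply Lemma~\ref{lem:NT} to $H_1=H-(U\cup Z)$ and obtain a set $V_1$ and a reduced graph $H'$.
We then replace $H$ by $H'$ and $S$ by $S'=S\cup Z\cup V_1$.
The union of $S'$ with any vertex cover of $H'$ is a vertex cover of $G$.

\begin{lemma}\label{lem:fix}
If (G1) holds and we fix $U$ to $X\cap U$, then (G1) still holds, and
\[\gap(H')\le\gap(H)-\lambda(U).\]
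\end{lemma}
\begin{proof}
Since $X$ is a vertex cover, the branch is not discarded, and $X\cap V(H)$ is the disjoint union of $Z$ and $X\cap V(H_1)$.
By Lemma~\ref{lem:NT}(2),
\[
w(S')+w(X\cap V(H'))\le w(S)+w(Z)+w(X\cap V(H_1))=\opt(G).
\]
The left side is the weight of a vertex cover of $G$, so equality holds.
This proves (G1), and it shows that $\opt(H)=w(Z\cup V_1)+\opt(H')$.

Define $x$ on $V(H)$ to be $1$ on $Z\cup V_1$, $\frac12$ on $V(H')$, and $0$ elsewhere.
This is a fractional cover of $H$ of weight $w(Z\cup V_1)+\lp(H')$.
Since $H$ is reduced, it follows that $\ex(x)=\gap(H)-\gap(H')$.
The vector $x$ is integral on $U$, so~\eqref{eq:alternating} gives $s_x(C)\ge1$ for every odd cycle $C$ of $H$ meeting $U$.
By~\eqref{eq:identity}, $\ex(x)\ge\lambda(U)$.
\end{proof}

We choose a window $P=(v_0,\dots,v_q)$ maximizing $m=\lambda(V(P))$.
Let $i$ be the least index with $\lambda(\{v_0,\dots,v_i\})\ge m/2$, and let
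\[P'=(v_0,\dots,v_i),\qquad P''=(v_i,\dots,v_q).\]
By the minimality of $i$ and the subadditivity of $\lambda(\cdot)$, both $\lambda(V(P'))$ and $\lambda(V(P''))$ are at least $m/2$.
We create up to five children.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] We guess that $P'$ has no doubly covered edge, and we guess whether $v_i\in X$.
Under this guess, membership in $X$ alternates along $P'$ and is determined.
We fix $V(P')\cap V(H)$ accordingly, and replace $P$ by $P''$.
This gives two children.
\item[(b)] We do the same with $P'$ and $P''$ exchanged.
This gives two more children.
\item[(c)] We guess that both $P'$ and $P''$ have a doubly covered edge, and replace $P$ by these two windows.
\end{itemize}
A child is discarded if it asks for alternation around an entire odd cycle or creates a window without edges.

\begin{lemma}\label{lem:branch}
If the node is good, then it has a good child.
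This child either has type~(c), or has type (a) or (b) and its graph $H'$ satisfies
\[\gap(H')\le\Bigl(1-\frac1{4K\beta}\Bigr)\gap(H).\]
\end{lemma}
\begin{proof}
By (G3), $P$ has a doubly covered edge.
So exactly one of the five guesses is correct, and each window that it creates has a doubly covered edge.
If the correct guess has type~(c), the child is clearly good.

Otherwise, (G1) is preserved by Lemma~\ref{lem:fix}.
Property (G4) is preserved because all vertices of the fixed half leave $H$.
Since $|\calP|\le K$ and $\lambda(W)>\nu/2$, we have $m\ge\nu/(2K)$.
By Lemma~\ref{lem:fix} and Theorem~\ref{thm:rounding}, the gap decreases by at least
\[\frac m2\ge\frac{\nu}{4K}\ge\frac{\gap(H)}{4K\beta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start at the root and follow good children as long as possible.
Part~(II) is used at most $k$ times on this path, since each use at a good node produces a further disjoint odd cycle.
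By Lemmas~\ref{lem:sample} and~\ref{lem:branch}, we reach a good leaf with probability at least $2^{-k}$.

We claim that $\gap(H)\le\delta\,\gap(G)$ at this leaf.
If $\nu(H)=0$, then $\gap(H)=0$ by Theorem~\ref{thm:rounding}.
Otherwise the leaf has depth $D$.
Part~(II) and steps of type~(c) increase $|\calP|$ by one and leave $H$ unchanged.
Steps of types (a) and (b) leave $|\calP|$ unchanged.
Since $|\calP|\le K$, at least $D-K\ge4K\beta\ln(1/\delta)$ steps have type (a) or (b).
The claim follows from Lemma~\ref{lem:branch}.

Let $X'$ be the cover of $H$ sampled at this leaf.
Its excess in $H$ is non-negative and has expectation at most $\beta\,\gap(H)$.
So with probability at least $\frac12$, the recorded candidate has weight
\[
w(S)+\lp(H)+\ex(X')\le\opt(G)+2\beta\,\gap(H).
\]
For (1), take $\delta=1/(2g+2)$.
Then $\gap(H)<\frac12$, so $\gap(H)=0$ and the candidate is optimal.
For (2), take $\delta=\eps/(2\beta)$.

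We run the search $2^{k+1}$ times and return the lightest candidate.
This succeeds with probability at least $1-1/e$.
Each search has $O(5^D)$ nodes, and each node takes expected time polynomial in $N$ and $D$.
Since $D=O(k\log^2k\cdot\log(1/\delta))$, the total expected time is $(1/\delta)^{O(k\log^2k)}N^{O(1)}$.
Substituting the two values of $\delta$ gives the two bounds.
\end{proof}

\section*{Appendix}
\appendix

\section{List of Applications}\label{sec:problems}
In each example, the variables have bounds $0\le x_i\le1$ and only the variables $z_e$ carry cost.
Thus $\lp(\calI)\ge0$ and $\gap(\calI)\le\opt(\calI)$.
For $\ocp(\calI)\le k$, Corollary~\ref{cor:ip} gives a $(1+\eps)$-approximation in $(\eps^{-1}\log_2k)^{O(k\log^2k)}N^{O(1)}$ time.
If the optimum is at most $s$, it gives an optimal solution in $(s+2)^{O(k\log^2k)}N^{O(1)}$ time.

\begin{example}[\ASAT]
\rm
We seek an assignment minimizing the total weight of unsatisfied clauses in a 2-CNF.
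The problem is also called \textsf{Min 2CNF Deletion}.
A clause becomes the soft constraint $\ell+\ell'+z\ge1$, where each literal is written as $x_i$ or $1-x_i$.
A unit clause becomes $\ell+z\ge1$.
A cycle of clauses is odd if an odd number of its clauses have two literals of the same sign.
\end{example}

\begin{example}[\EB]
\rm
We seek a minimum-weight edge set meeting all odd cycles of a graph $G$.
The problem is also called \textsf{Min UnCut}.
An edge $uv$ becomes the two soft constraints $x_u+x_v+z\ge1$ and $-x_u-x_v+z'\ge-1$, each with the weight of the edge.
Here $\ocp(\calI)=\ocp(G)$.
\end{example}

The corollary also applies to the other \BIP problems listed in~\cite{IOY14}, with $k$ measured in their constraint graphs.
For \OCT, that graph has two copies of each input vertex, so $k$ can be much larger than the odd cycle packing number of the input graph.

\section{Reduction to \VC}\label{sec:reduction}
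We prove Theorem~\ref{thm:reduction} in three parts.
Part~(I) removes large coefficients, Part~(II) restricts every variable to at most two values, and Part~(III) constructs the graph.

All parts use the following description of the objective.
Let $d_e=\infty$ for $e\in E_2$, with the convention $\infty\cdot0=0$.
The dual of the LP relaxation maximizes $\sum_ec_ey_e$ subject to $A^\top y=w$ and $0\le y_e\le d_e$.
Let $x^*$ and $y$ be optimal primal and dual solutions.
Writing $r^+=\max\{r,0\}$, define
\[
r_e(x)=A_ex-c_e,\qquad p_e(r)=y_er^++(d_e-y_e)(-r)^+.
\]
With the best choice of $z$, the cost of any $x$ is
\begin{align}\label{eq:penalty}
\sum_iw_ix_i+\sum_ed_e(-r_e(x))^+=\lp(\calI)+\sum_ep_e(r_e(x)).
\end{align}
Each $p_e$ is convex and non-negative, so it vanishes at $r_e^*=r_e(x^*)$.
If $r_e^*\ne0$, then $p_e$ vanishes on the closed half-line from $0$ through $r_e^*$.
In all cases, it vanishes at $\lfloor r_e^*\rfloor$ and $\lceil r_e^*\rceil$.

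\paragraph{Part (I).}
We choose a set $J$ of columns as in~\cite{FJWY25}.
Start with $J=\emptyset$.
While some row has an entry of absolute value at least $2$ and no nonzero in $J$, add the column of that entry to $J$.
The selected rows and columns form a triangular matrix, so $|J|\le\log_2\Delta$.
At the end, every row has entries in $\{-1,0,1\}$ or has a nonzero in $J$.

The reduction in~\cite{FJWY25} tries $O(n\Delta)$ values for each variable in $J$.
We need a range that is independent of $n$.
Let $Q=4\Delta\cdot\Delta!$ and $R=4Q^{|J|}$.

\begin{lemma}\label{lem:proximity}
Some optimal integer solution $x$ satisfies $|x_j-x^*_j|\le R$ for all $j\in J$.
\end{lemma}
\begin{proof}
Choose an optimal integer solution $x$ minimizing $\|t\|_1$, where $t=x-x^*$.
Suppose that $B=\max_{j\in J}|t_j|$ exceeds $R$.
By Dirichlet's simultaneous approximation theorem, there is an integer $1\le q\le Q^{|J|}$ such that $qt_j/(B\,\Delta!)$ is within $1/Q$ of an integer for every $j\in J$.
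Let $T=B/q$, so that $4<T\le B$.
For every $i$, let $u_i$ be the integer nearest to $t_i/T$, with ties broken towards zero.

For $j\in J$, the number $u_j$ is a multiple of $\Delta!$ and $|t_j/T-u_j|\le1/(4\Delta)$.
We have $u\ne0$ because $T\le B$.
Each nonzero $u_i$ has the sign of $t_i$ and satisfies $|u_i|\le2|t_i|/T<|t_i|$.
Thus $\|t-u\|_1<\|t\|_1$.

We claim that if $A_eu\ne0$, then $A_et$ has the same sign as $A_eu$ and $|A_eu|\le\lceil|A_et|\rceil$.
Suppose first that $A_e$ has entries in $\{-1,0,1\}$.
The signs agree because the rounding map is odd and non-decreasing.
Also, the integer $|A_eu|$ is at most $|A_et|/T+1<|A_et|+1$, as required.

Otherwise, write $A_eu=au_i+bu_j$ with $j\in J$ and $|a|,|b|\le\Delta$, where possibly $a=0$.
If $a\ne0$, then $a$ divides $u_j$ and hence $A_eu$.
So $|A_eu|\ge\max\{|a|,1\}$, and
\[
\Bigl|\frac{A_et}{T}-A_eu\Bigr|\le\frac{|a|}2+\frac14\le\frac34|A_eu|.
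\]
Therefore the signs agree, and $|A_eu|\le4|A_et|/T\le|A_et|$.
This proves the claim.

Since $r_e(x)=r_e^*+A_et$ is an integer, the claim shows that $r_e(x-u)$ lies between $r_e(x)$ and one of $\lfloor r_e^*\rfloor$ and $\lceil r_e^*\rceil$.
By convexity, $p_e(r_e(x-u))\le p_e(r_e(x))$.
By~\eqref{eq:penalty}, $x-u$ is also optimal, which contradicts the choice of $x$.
\end{proof}

We try all of the at most $(2R+1)^{|J|}$ integer assignments to $J$ in this range.
After substitution, each row with a large entry contains at most one variable.
Rows without variables contribute a constant or show that the assignment is infeasible.
Consider a remaining row $ax_i\ge c$ with $a\ge2$; the case $a\le-2$ is symmetric.
If it is hard, we replace it by $x_i\ge\lceil c/a\rceil$.
If it is soft, write $c=am+r$ with integers $m$ and $0\le r<a$.
We have
\[
(c-ax_i)^+\le(a-r)(m-x_i)^++r(m+1-x_i)^+,
\]
with equality for integer $x_i$.
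So we replace the row by two soft constraints with right-hand sides $m$ and $m+1$, unit coefficients, and costs $(a-r)d_e$ and $rd_e$.

Each resulting instance $\calI'$ belongs to \BIP.
Its rows with two nonzeros are rows of $A$, so $\ocp(\calI')\le\log_2\Delta$.
Counting the constant terms, we have $\lp(\calI')\ge\lp(\calI)$.
By Lemma~\ref{lem:proximity}, one instance has $\opt(\calI')=\opt(\calI)$, and hence $\gap(\calI')\le\gap(\calI)$.
We discard instances whose LP is infeasible, and apply the next two parts to the others.

\paragraph{Part (II).}
Now let $\calI$ be a \BIP instance.
Every nonsingular square submatrix of $A$ has a half-integral inverse, so we can compute half-integral optimal solutions $x^*$ and $y$ (see~\cite{AK04,Hochbaum02}).
Let $U=\{i\mid x_i^*\notin\bbZ\}$.
Let $F$ be the set of rows that have two nonzeros in $U$ and satisfy $r_e^*=0$.
A \emph{rounding} is an integer vector $x$ with $\|x-x^*\|_\infty\le\frac12$.

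\begin{lemma}\label{lem:binary}
The cost of a rounding $x$ is $\lp(\calI)+\sum_{e\in F}p_e(r_e(x))$.
If $\calI$ is feasible, then some rounding is optimal.
\end{lemma}
\begin{proof}
Let $e\notin F$.
If $e$ has no variable in $U$, then $r_e(x)=r_e^*$.
If it has one, then $|r_e(x)-r_e^*|=\frac12\le|r_e^*|$.
If it has two, then $r_e^*$ is a nonzero integer and $|r_e(x)-r_e^*|\le1\le|r_e^*|$.
In each case $p_e(r_e(x))=0$, and the first statement follows from~\eqref{eq:penalty}.

Given any integer vector $x$, let $x'$ be the rounding that moves each coordinate in $U$ towards $x$.
For $e\in F$, the value $r_e(x')=A_e(x'-x^*)$ is a sum of two terms $\pm\frac12$.
If it is nonzero, then both terms have the same sign.
In that case $r_e(x)$ has this sign too, and $|r_e(x)|\ge1$.
So $p_e(r_e(x'))\le p_e(r_e(x))$, and $x'$ costs no more than $x$.
\end{proof}

\paragraph{Part (III).}
Let $M$ be the sum of all finite values $p_e(1)$ and $p_e(-1)$ over $e\in F$.
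If $\calI$ is feasible, then $\gap(\calI)\le M$.
We replace each infinite value $p_e(-1)$ by $2M+1$.

We build $G$ from the vertex set $U$ by adding one path, with new internal vertices, for each $e\in F$.
Suppose that $A_ex=ax_i+bx_j$.
The path goes from $i$ to $j$, and we label its edges in order by
\[
\begin{cases}
p_e(a),\ p_e(-a),\ p_e(a)&(a=b),\\
p_e(a),\ p_e(-a)&(a=-b).
\end{cases}
\]
The weight of a vertex is twice the sum of the labels of its incident edges, which is an integer.
The excess of any vector is then twice the label-weighted sum of its slacks.
In particular, $G$ is reduced.
It is a subdivision of a subgraph of the constraint graph, and the subdivision preserves the parity of cycles.
So $\ocp(G)\le\ocp(\calI)$.

A vertex cover $X$ defines a rounding $x$, in which $x_i$ is rounded up exactly when $i\in X$.
On the path of $e$, the alternating sum of the slacks of $X$, starting from $i$, equals $a\,r_e(x)$.
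If this sum is $1$, then an edge labeled $p_e(a)$ is doubly covered.
If it is $-1$, then the edge labeled $p_e(-a)$ is doubly covered.
Hence
\[\ex(X)\ge2\sum_{e\in F}p_e(r_e(x)).\]
Conversely, every rounding extends to a vertex cover attaining equality.
On the path of $e$, we doubly cover no edge, only the first edge, or only the second edge, according as $a\,r_e(x)$ is $0$, $1$, or $-1$.

For feasible $\calI$, Lemma~\ref{lem:binary} now gives $\gap(G)=2\,\gap(\calI)$.
Let $X$ have weight $\opt(G)+\eta$.
Its rounding satisfies $\sum_{e\in F}p_e(r_e(x))\le\gap(\calI)+\eta/2$.
If $\eta\le\gap(G)$, this sum is at most $2M$, so no hard constraint is violated.
If $F$ contains no hard constraint, the same conclusion holds for every $\eta$.
The cost of $x$ is then at most $\opt(\calI)+\eta/2$.
This completes the proof of Theorem~\ref{thm:reduction}.

\section{A Constant-Factor Approximation on Minor-Free Instances}\label{sec:minor}
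Lemma~\ref{lem:round} needs only a $\tau$-cover, and it makes no assumption on $\ocp(G)$.
For minor-free graphs, we obtain such a cover from the following result.

\begin{lemma}[Conroy and Filtser~\cite{CF25}]\label{lem:CF}
Given a $K_t$-minor-free graph with edge lengths and a number $\rho>0$, we can construct in expected polynomial time a family of vertex sets with the following properties.
Any two vertices of a set are at distance at most $9\rho$ in the graph, every ball of radius $\rho$ is contained in some set, and every vertex lies in $O(t^4)$ sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
By Lemma~\ref{lem:NT}, we may assume that $G$ is reduced.
We solve \textbf{(Primal-Odd)} and apply Lemma~\ref{lem:CF} to each component of $G_\rho$.
Edges of length zero can be contracted for this step, which preserves distances and $K_t$-minor-freeness.
By Lemma~\ref{lem:bipartite}, the resulting family is an $O(t^4)$-cover.
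Lemma~\ref{lem:round} gives a vertex cover of expected excess $O(\log t)\,\nu(G)\le O(\log t)\,\gap(G)$.

For \ASAT, we use the formulation in Appendix~\ref{sec:problems}, in which every hard constraint has one variable.
Since $t\ge4$, adding parallel edges and subdividing edges create no $K_t$ minor.
So the graph given by Theorem~\ref{thm:reduction} is $K_t$-minor-free.
We obtain an assignment of expected cost at most $\opt(\calI)+O(\log t)\,\gap(\calI)=O(\log t)\,\opt(\calI)$.
\end{proof}

\end{document}
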